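\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Non-round limits of inverse mean curvature flow]{Non-round limits of inverse mean curvature flow in hyperbolic space via barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hung and Wang that the rescaled inverse mean curvature flow in hyperbolic space can have a non-round limit. Two explicit barriers replace the modified Hawking mass and the uniform curvature estimates of the original argument. The proof works in $\mathbb{H}^n$ for every $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Write the metric of $\mathbb{H}^3$ in geodesic polar coordinates $(r,\theta)$ as
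\[\bar g=dr^2+(\sinh^2 r)\,\sigma,\]
with $\sigma$ the unit round metric of $S^2$, and let $\phi\in[0,\pi]$ be the distance from the north pole of $S^2$. Under the inverse mean curvature flow, a star-shaped surface that is mean convex ($H>0$) expands for all time, and its induced metric converges after scaling \cite{Gerhardt,Scheuer}. Neves \cite{Neves} found flows with non-round limits in the anti-de Sitter--Schwarzschild space of positive mass. Hung and Wang \cite{HW} proved that such flows exist in $\mathbb{H}^3$ itself. The purpose of this note is to derive their theorem from the maximum principle for the radial function.

\begin{theorem}[Hung--Wang]\label{main}
For some closed, star-shaped, mean convex surface $\Sigma_0\subset\mathbb{H}^3$, the induced metrics $g_t$ of its inverse mean curvature flow $\Sigma_t$, divided by the areas $|\Sigma_t|$, converge smoothly as $t\to\infty$ to a metric of non-constant curvature on $S^2$. One can take
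\[\Sigma_0=\{r=s+\log(2+\cos 2\phi)\}\]
with any sufficiently large $s$.
\end{theorem}

The proof in \cite{HW} detects roundness by a modified Hawking mass and derives a monotonicity formula for it. The total change of this mass is then bounded using Neves's estimates for the second fundamental form and its gradient, which must be uniform over a family of initial surfaces. Later examples for other speeds and ambient spaces also rely on mass-type integrals \cite{LWW,Pipoli1,Pipoli2}.

Like \cite{Neves,HW}, we start from a graph $r=s+f(\theta)$ with $s$ large. On the graph $r=\tau+f(\theta)$ the radial speed of the flow is $\frac12+O(e^{-2\tau})$. Since the error is integrable in $\tau$, two such graphs, kept a small distance apart, trap the flow for all time. Hence the limit metric is, up to scale, uniformly close to $e^{2f}\sigma$. To see that it is not round, we compare its area with its diameter.

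That the limiting profile can be kept close to $f$ was remarked by Neves \cite[Section 2.1]{Neves} in the positive mass setting, where it follows from his curvature estimates. Our point is that closeness in $C^0$ needs no such estimates and is already enough. For constant $f$, our argument is a form of the usual comparison with geodesic spheres; see \cite[Lemma 3.1]{Gerhardt} and \cite[Section 3]{Scheuer}. The only theorem on the flow that we quote is the general existence and convergence result, Theorem \ref{existence} below. It is also used in \cite{HW}, and it gives no information on which limits occur.

\section{A pair of barriers and a $C^0$ estimate along the flow}

The dimension plays no role in this section, so we work in $\mathbb{H}^n$ with $n\geq3$. Put $m=n-1$, and let $D$ be the connection of the unit round metric $\sigma$ on $S^m$. The graph $r=u(\theta)$ of a smooth positive function is star-shaped. Its induced metric and mean curvature are
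\begin{equation}\label{graph}
\begin{split}
g_{ij}&=u_iu_j+(\sinh^2u)\,\sigma_{ij},\\
H[u]&=\frac1v\Big(m\coth u-g^{ij}\big(u_{ij}-(\coth u)\,u_iu_j\big)\Big),
\end{split}
\end{equation}
where $u_i=D_iu$, $u_{ij}=D_jD_iu$ and $v=(1+|Du|_\sigma^2/\sinh^2u)^{1/2}$. A family of graphs moves with outward normal speed $1/H$ exactly when
\[\frac{\partial u}{\partial t}=F[u]:=\frac{v}{H[u]}.\]
These formulas are standard; see \cite[(3.14) and (3.26)]{Gerhardt}.

The following result is due to Gerhardt \cite{Gerhardt}. We use it in the form given in \cite[Theorem 1.2]{Scheuer}, with speed $1/H$.

\begin{theorem}\label{existence}
The inverse mean curvature flow of a smooth mean convex graph over $S^m$ exists for all $t\geq0$ and consists of smooth mean convex graphs $r=u(\theta,t)$. The functions $u(\cdot,t)-t/m$ converge in $C^\infty(S^m)$ as $t\to\infty$.
\end{theorem}

Fix $f\in C^\infty(S^m)$, and evaluate \eqref{graph} at $u=\tau+f$ for a large constant $\tau$. The derivatives $u_i$ and $u_{ij}$ do not depend on $\tau$, while $g^{ij}$, $v-1$ and $\coth u-1$ are all $O(e^{-2\tau})$. Thus $H[\tau+f]=m+O(e^{-2\tau})$. So there are constants $C>0$ and $\tau_0>-\min f$, depending only on $f$ and $m$, such that
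\begin{equation}\label{speed}
H[\tau+f]>0\quad\text{and}\quad\Big|F[\tau+f]-\frac1m\Big|\leq Ce^{-2\tau}\qquad\text{for }\tau\geq\tau_0.
\end{equation}
This is the only curvature computation we need.

\begin{proposition}\label{barrier}
Let $f\in C^\infty(S^m)$ and $0<\varepsilon\leq1$. For all sufficiently large $s$, the graph of $s+f$ is mean convex, and its inverse mean curvature flow satisfies
\[\Big|u(\theta,t)-s-\frac tm-f(\theta)\Big|<\varepsilon\qquad\text{for all }\theta\in S^m,\ t\geq0.\]
\end{proposition}

\begin{proof}
Take any $s\geq\tau_0+1$ with $Ce^{2-2s}<\varepsilon/m$. The graph of $s+f$ is mean convex by \eqref{speed}. Set
\[\tau_\pm(t)=s+\frac tm\pm\varepsilon\Big(1-\frac12e^{-2t/m}\Big),\qquad\text{so that}\qquad
\tau_\pm'=\frac1m\pm\frac{\varepsilon}{m}e^{-2t/m}.\]
Since $\tau_\pm\geq s-1+t/m\geq\tau_0$, we have $Ce^{-2\tau_\pm}<\frac{\varepsilon}{m}e^{-2t/m}$, and \eqref{speed} gives
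\begin{equation}\label{strict}
F[\tau_++f]<\tau_+',\qquad F[\tau_-+f]>\tau_-'.
\end{equation}

It suffices to show that $\tau_-+f<u<\tau_++f$ for all $t$. This is true at $t=0$. If it fails later, there is a first time at which $u$ equals one of the two bounds at some point. At that point $u$ and the bound have the same value and gradient, hence the same $v$ and $g^{ij}$.

If the upper bound is reached, then $\partial_tu\geq\tau_+'$ and $D^2u\leq D^2f$ at that point. By \eqref{graph}, $H[u]\geq H[\tau_++f]>0$, so
\[\tau_+'\leq\partial_tu=F[u]\leq F[\tau_++f].\]
If the lower bound is reached, then $\partial_tu\leq\tau_-'$ and $D^2u\geq D^2f$. Now $0<H[u]\leq H[\tau_-+f]$, so
\[\tau_-'\geq\partial_tu=F[u]\geq F[\tau_-+f].\]
Both cases contradict \eqref{strict}.
\end{proof}

\section{The construction}

We first translate Proposition \ref{barrier} into a statement about metrics.

\begin{proposition}\label{limit}
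Let $f\in C^\infty(S^m)$ and $0<\varepsilon\leq1$, and let $s$ be sufficiently large. Along the flow of the graph of $s+f$, the metrics $|\Sigma_t|^{-2/m}g_t$ converge smoothly to a positive constant multiple of $e^{2f_\infty}\sigma$, where $|f_\infty-f|\leq\varepsilon$.
\end{proposition}

\begin{proof}
By Theorem \ref{existence}, $u-s-t/m$ converges smoothly to a function $f_\infty$, and $|f_\infty-f|\leq\varepsilon$ by Proposition \ref{barrier}. By \eqref{graph}, $4e^{-2s-2t/m}g_t\to e^{2f_\infty}\sigma$ smoothly. Normalizing these metrics to unit volume gives the claim.
\end{proof}

To test for roundness we use the scale invariant ratio
\[I(g)=\frac{\Vol(S^m,g)}{\diam(S^m,g)^m}.\]
A metric of constant sectional curvature on $S^m$, $m\geq2$, is isometric to a multiple of $\sigma$, so its ratio equals $I(\sigma)$.

\begin{lemma}\label{test}
If $I(e^{2f}\sigma)<I(\sigma)$, then for all sufficiently large $s$ the limit metric in Proposition \ref{limit} does not have constant sectional curvature.
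\end{lemma}

\begin{proof}
If $|f_\infty-f|\leq\varepsilon$, then replacing $f$ by $f_\infty$ multiplies the volume by at most $e^{m\varepsilon}$ and the diameter by at least $e^{-\varepsilon}$. Hence, for $\varepsilon$ small,
\[I(e^{2f_\infty}\sigma)\leq e^{2m\varepsilon}I(e^{2f}\sigma)<I(\sigma).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $m=2$, let $z=\cos\phi$ be the height function of $S^2$, and define the smooth function $f$ by
\[e^f=2+\cos2\phi=1+2z^2.\]
In the metric $e^{2f}\sigma$, every curve joining the poles has length at least
\[\int_0^\pi(2+\cos2\phi)\,d\phi=2\pi,\]
while the total area is
\[2\pi\int_{-1}^1(1+2z^2)^2\,dz=\frac{188\pi}{15}.\]
Therefore $I(e^{2f}\sigma)\leq\frac{47}{15\pi}<\frac4\pi=I(\sigma)$. For large $s$, the graph $\Sigma_0$ of $s+f$ is star-shaped and mean convex. The metrics $|\Sigma_t|^{-1}g_t$ converge smoothly by Proposition \ref{limit}, and the limit has non-constant curvature by Lemma \ref{test}. \qed

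\subsection{Other initial profiles}
The construction in \cite{HW} allows any smooth $f$ for which $e^{2f}\sigma$ is not round. Although Theorem \ref{main} does not require it, Proposition \ref{limit} covers all these examples too, in every dimension.

Indeed, suppose that the limit is round for a sequence $s_k\to\infty$. Then there are functions $f_k$ converging uniformly to $f$, and isometries
\[\Phi_k:(S^m,R_k^2\sigma)\to(S^m,e^{2f_k}\sigma).\]
The volumes converge, so $R_k\to R>0$. By the Arzel\`a--Ascoli theorem, a subsequence of $\Phi_k$ converges uniformly to a distance preserving map of $(S^m,R^2\sigma)$ onto $(S^m,e^{2f}\sigma)$. Such a map is a smooth isometry by the Myers--Steenrod theorem, so $e^{2f}\sigma$ is round.

\section{The higher dimensional case}

Only the choice of $f$ remains to be made.

\begin{theorem}[Hung--Wang]
For each $n\geq4$, some closed, star-shaped, mean convex hypersurface of $\mathbb{H}^n$ has an inverse mean curvature flow along which $|\Sigma_t|^{-2/(n-1)}g_t$ converges smoothly to a metric of non-constant sectional curvature on $S^{n-1}$.
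\end{theorem}

\begin{proof}
Let $m=n-1$, let $\phi$ be the distance from the north pole of $S^m\subset\mathbb{R}^n$, and put $z=\cos\phi$. Define $f$ by $e^f=1+a\cos2\phi$, where $0<a<1$. In the metric $e^{2f}\sigma$, the distance between the poles is at least
\[\int_0^\pi(1+a\cos2\phi)\,d\phi=\pi=\diam(S^m,\sigma).\]
The mean value of $z^2$ over $(S^m,\sigma)$ is $1/n$, so that of $\cos2\phi=2z^2-1$ is $-(n-2)/n$. Thus
\[\frac{\Vol(S^m,e^{2f}\sigma)}{\Vol(S^m,\sigma)}=1-\frac{m(n-2)}{n}\,a+O(a^2),\]
which is less than $1$ for small $a$. For such $a$ we have $I(e^{2f}\sigma)<I(\sigma)$. By Proposition \ref{limit} and Lemma \ref{test}, the graph of $s+f$ has the required properties for all sufficiently large $s$.
\end{proof}

\end{document}
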